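\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\begin{document}

\title{Exact Distribution of the Time Between Maximum and Minimum of L\'evy Flights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time $\tau=t_{\min}-t_{\max}$ that separates the two global extremes of a symmetric L\'evy flight of index $0<\mu\le2$. Mori, Majumdar and Schehr found its distribution for Brownian motion, $\mu=2$, and left the case $\mu<2$ open. We solve the problem for every $\mu$. The scaling function $f_\mu(y)$ is a convergent series built from the eigenvalues of the fractional Laplacian on an interval, and no eigenfunction enters it. Its value at $y=0$ and its slope at $y=\pm1$ are obtained in closed form. For example, $f_1(0)=1/4$ for Cauchy flights. We also compute the joint density of $t_{\max}$ and $t_{\min}$, and the distribution of $\tau$ for L\'evy bridges. For every random walk with symmetric, continuous jumps attracted to a stable or Gaussian law, we prove that $nP(\tau|n)$ approaches $f_\mu(\tau/n)$ uniformly over $1\le|\tau|\le n$. Finally, for all symmetric, continuous jumps and all $n$, the covariance of the two extremal times is at most $-(n+1)(n+2)/24$, and this bound is sharp.
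\end{abstract}

\maketitle

\section{Introduction}

Price series, foraging paths and the trajectories of light in disordered media are often dominated by a few very large displacements. The standard model for such signals is the L\'evy flight, a random walk whose jump density decays as $|\eta|^{-1-\mu}$ with $0<\mu<2$. A basic question about any fluctuating signal is when its extremes occur. For a single extreme, the answer does not depend on the tails. By the Sparre Andersen theorem \cite{SA}, an $n$-step walk with symmetric, continuous jumps has its maximum at step $n_{\max}=i$ with probability
\begin{equation}\label{SA}
\binom{2i}{i}\binom{2n-2i}{n-i}4^{-n},
\end{equation}
and the step $n_{\min}$ of the minimum has the same law.

The two times taken together do depend on the tails. Mori, Majumdar and Schehr \cite{MMS19,MMS20} showed that, for a Brownian motion (BM) of duration $T$, the difference $\tau=t_{\min}-t_{\max}$ has the probability density function (PDF) $T^{-1}f_{\rm BM}(\tau/T)$, with
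\begin{equation}\label{fBM}
f_{\rm BM}(y)=\frac1{|y|}\sum_{k\ge1}(-1)^{k+1}\tanh^2\left(\frac{k\pi}{2}\sqrt{\frac{|y|}{1-|y|}}\right).
\end{equation}
Here $\sum_k(-1)^{k+1}$ is read as $1/2$. They also treated the Brownian bridge; related Brownian computations appear in \cite{SLD,MRKY}. For discrete time, they recovered (\ref{fBM}) from generating functions for two special jump distributions. For L\'evy flights their simulations showed a different scaling function $f_\mu$, whose computation they posed as an open problem.

To our knowledge this problem has remained open. Fourati \cite{Fourati} related the values of the two extremes of a L\'evy process to Krein's theory of strings. For processes with jumps of one sign, these values and their order of occurrence are studied in \cite{VA}. Neither work gives the law of $\tau$. The obstacle is that the Brownian derivation uses the explicit propagator in a box. For $\mu<2$ no closed form of this propagator is known, although its eigenvalues are by now well understood \cite{ZRK,K12,FGMP,K23,Zhang}.

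The aim of this paper is to compute $f_\mu$ for all $\mu$, and to prove that it describes every symmetric, continuous walk of index $\mu$. We avoid the propagator by expressing the law of $\tau$ through one auxiliary variable, the width of the narrowest box that contains the path and is centred midway between its two ends. In the scaling limit, the distribution of this variable is an alternating sum over the eigenvalues alone.

Section \ref{sec:sum} states the results. Section \ref{sec:rw} contains exact formulas at finite $n$. L\'evy flights are treated in Section \ref{sec:levy}, and bridges in Section \ref{sec:bridge}. The bound on the covariance is proved in Section \ref{sec:cov}, and Section \ref{sec:concl} lists open questions. Three technical points are proved in the appendices.

\section{Summary of the main results}\label{sec:sum}

Throughout, $x_0=0$ and $x_k=x_{k-1}+\eta_k$. The jumps are independent and identically distributed, symmetric, and continuous (their law has no atoms). We write $P(\tau|n)$ for the distribution of $\tau=n_{\min}-n_{\max}$, which is even in $\tau$.

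Let $X_t$ be the symmetric stable process with $\langle e^{i\theta X_t}\rangle=e^{-t|\theta|^\mu}$, where $0<\mu\le2$. We say that the walk \emph{has index $\mu$} if $x_n/a_n$ converges in law to $X_1$ for some scale $a_n$. This covers all jumps with finite variance ($\mu=2$), and all jumps for which $\Pr(|\eta|>x)$ is regularly varying with exponent $-\mu\in(-2,0)$. For $X$ on $[0,T]$, $t_{\max}$ is the almost surely unique time at which $X_t$ or its left limit equals the supremum \cite{Bertoin}, and $t_{\min}$ is defined in the same way.

Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $(-\Delta)^{\mu/2}$ on $(0,1)$ with absorbing exterior. They obey $\lambda_k=[k\pi-(2-\mu)\pi/4]^\mu+O(1/k)$ \cite{K12}. Define
\begin{equation}\label{h}
h_\mu(q)=c_\mu\sqrt q\,\prod_{j\ge1}\frac{1+q/\lambda_{2j}}{1+q/\lambda_{2j-1}},\qquad c_\mu=\frac{\Gamma(1+\mu/2)}{\Gamma(1+\mu)}.
\end{equation}
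For $\mu=2$ one has $\lambda_k=k^2\pi^2$ and $h_2(q)=\tanh(\sqrt q/2)$.

\medskip\noindent{\bf Probability distribution of $\tau$ for L\'evy flights:} For every $0<\mu\le2$, the time $\tau=t_{\min}-t_{\max}$ of $X$ has the PDF $T^{-1}f_\mu(\tau/T)$. The function $f_\mu$ is continuous on $[-1,1]$, and for $0<|y|<1$
\begin{equation}\label{main}
\boxed{\;f_\mu(y)=\frac1{|y|}\left\{\frac12-\sum_{k\ge1}(-1)^{k+1}\left[1-h_\mu^2\left(\frac{\lambda_k|y|}{1-|y|}\right)\right]\right\}.\;}
\end{equation}
The terms in square brackets decrease to zero, so consecutive partial sums give upper and lower bounds on $f_\mu$. At $\mu=2$ we recover (\ref{fBM}). At the centre and at the edges,
\begin{align}
f_\mu(0)&=\frac{\Gamma(1+\mu/2)}{2\,\Gamma(1+\mu)\,\Gamma(1-\mu/2)},\label{f0}\\
f_\mu(y)&=\frac12+\frac{1-|y|}2\left[1-\frac{\Gamma(1+\mu)^3}{\Gamma(1+2\mu)\,\Gamma(1+\mu/2)^3\,\Gamma(1-\mu/2)}\right]+o(1-|y|),\quad |y|\to1.\label{f1}
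\end{align}
Thus $f_\mu(0)>0$ exactly when $\mu<2$. For Cauchy flights, $f_1(0)=1/4$ and $f_1'(1)=2/\pi^2-1/2$.

\medskip\noindent{\bf Discrete-time random walks:} Every walk of index $\mu\in(0,2]$ satisfies the local limit theorem
\begin{equation}\label{LLT}
\lim_{n\to\infty}\ \max_{1\le|\tau|\le n}\big|\,nP(\tau|n)-f_\mu(\tau/n)\big|=0 .
\end{equation}
The jumps need not have a density. In particular, the maximum and the minimum occur at consecutive steps with probability $[2f_\mu(0)+o(1)]/n$.

\medskip\noindent{\bf Joint distribution of $t_{\max}$ and $t_{\min}$:} Let $r_j>0$ be the residue of $h_\mu(q)/\sqrt q$ at $q=-\lambda_{2j-1}$. The joint PDF is symmetric, and for $0<t_{\max}<t_{\min}<T$ it equals
\begin{equation}\label{joint}
P(t_{\max},t_{\min}|T)=\sum_{i,j\ge1}r_ir_j\sum_{k\ge1}\frac{(-1)^{k+1}\lambda_k}{[\lambda_{2i-1}t_{\max}+\lambda_k(t_{\min}-t_{\max})+\lambda_{2j-1}(T-t_{\min})]^2},
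\end{equation}
where the sum over $k$ is done first. For $\mu=2$ all $r_j$ equal $4$, which gives the triple series of \cite{MMS20}.

\medskip\noindent{\bf Probability distribution of $\tau$ for L\'evy bridges:} If $X$ is conditioned on $X_T=0$, the scaling function becomes
\begin{equation}\label{fB}
f^{\rm B}_\mu(y)=\pi(1+\mu)(1-|y|)\lim_{\epsilon\to0^+}\sum_{k,l\ge1}\frac{(-1)^{k+l}\lambda_k\lambda_l\,e^{-\epsilon(\lambda_k+\lambda_l)}}{[\lambda_k|y|+\lambda_l(1-|y|)]^{2+1/\mu}}.
\end{equation}
At $\mu=2$ this is the Brownian bridge formula of \cite{MMS20}, including its prefactor $3$. For bridges of walks of index $\mu$ with a bounded jump density, the analogue of (\ref{LLT}) holds uniformly on compact subsets of $0<|\tau|/n<1$.

\medskip\noindent{\bf Covariance of $n_{\min}$ and $n_{\max}$:} For all symmetric, continuous jumps, with no assumption on the tails, and for all $n\ge1$,
\begin{equation}\label{bounds}
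P(\tau|n)\ge\frac1{2n}\quad\text{for }\frac n2\le|\tau|\le n,\qquad\quad \langle|\tau|^p\rangle\ge\frac1n\sum_{k=1}^nk^p\quad\text{for }p\ge1,
\end{equation}
and
\begin{equation}\label{cov}
\operatorname{cov}(n_{\min},n_{\max})\le-\frac{(n+1)(n+2)}{24}.
\end{equation}
All three bounds are sharp for each $n$.

\section{Discrete-time random walks}\label{sec:rw}

We measure the size of a $k$-step path by its range and by its \emph{centred range},
\begin{equation}
R_k=\max_{0\le j\le k}x_j-\min_{0\le j\le k}x_j,\qquad W_k=\max_{0\le j\le k}|2x_j-x_k| .
\end{equation}
Thus $W_k$ is the width of the narrowest box centred at $x_k/2$ that contains the path. Since $2x_j-x_k=\eta_1+\dots+\eta_j-\eta_{j+1}-\dots-\eta_k$, we have
\begin{equation}\label{sandwich}
\max_{i\le k}|\eta_i|\le R_k\le W_k\le\sum_{i\le k}|\eta_i| .
\end{equation}
Every non-trivial signed sum of jumps has a continuous law. Ties therefore have probability zero, and $R_k$ and $W_k$ have no atoms for $k\ge1$. A prime, as in $R'_m$, denotes an independent copy. We also need the confinement probability
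\begin{equation}
Q_m(M)=\Pr(0\le x_j\le M\text{ for all }j\le m),\qquad Q_0=1 .
\end{equation}

\subsection{The segment between the two extremes}

Let $C_k$ be the event that $0\le x_j\le x_k$ for all $j\le k$. Such paths are called culminating \cite{BMP}. We claim that
\begin{equation}\label{culm}
\Pr(C_k,\ x_k\le M)=\frac1{2k}\Pr(W_k\le M).
\end{equation}
The proof is a cyclic argument in the tradition of Spitzer \cite{Spitzer}. A close relative was used by Miller \emph{et al.} \cite{MPSV} to find the volume of a polytope of culminating paths.

Extend $\eta_1,\dots,\eta_k$ antiperiodically by $\eta_{j+k}=-\eta_j$, and put $z_j=-(\eta_{j+1}+\dots+\eta_{j+k})$. Then $z_{j+k}=-z_j$, and $z_j=2x_j-x_k$ for $0\le j\le k$. The $2k$ values $z_0,\dots,z_{2k-1}$ are sums of the jumps with distinct sign patterns, so they are almost surely distinct. The smallest equals $-W_k$. Call its position $J$, defined modulo $2k$.

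The map $(\eta_1,\dots,\eta_k)\mapsto(\eta_2,\dots,\eta_k,-\eta_1)$ preserves the law of the jumps and replaces $z_j$ by $z_{j+1}$. It leaves $W_k$ unchanged and lowers $J$ by one. Hence \emph{$J$ is uniform and independent of $W_k$}. Finally, $J=0$ means that $|2x_j-x_k|\le x_k$ for all $j\le k$. This is the event $C_k$, and on it $W_k=x_k$. Equation (\ref{culm}) follows.

\subsection{Computation of the joint distribution of $n_{\max}$ and $n_{\min}$}

As in \cite{MMS20}, we cut the path into three segments, of lengths $i\ge0$, $k\ge1$ and $j=n-i-k\ge0$. Set $M=x_i-x_{i+k}$. The maximum is at step $i$ and the minimum at step $i+k$ exactly when the following hold:
\begin{itemize}
\item the path $(x_i-x_{i-l})_{0\le l\le i}$ stays in $[0,M]$;
\item the path $(x_i-x_{i+l})_{0\le l\le k}$ is culminating, with final value $M$;
\item the path $(x_{i+k+l}-x_{i+k})_{0\le l\le j}$ stays in $[0,M]$.
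\end{itemize}
These three paths are independent copies of the walk. By (\ref{culm}),
\begin{equation}\label{jointn}
\Pr(n_{\max}=i,\ n_{\min}=i+k)=\frac1{2k}\big\langle Q_i(W_k)\,Q_j(W_k)\big\rangle .
\end{equation}
Cutting an $m$-step path at its minimum gives in the same way
\begin{equation}\label{conv}
\Pr(R_m\le M)=\sum_{i+j=m}Q_i(M)\,Q_j(M).
\end{equation}
We sum (\ref{jointn}) over $i+j=n-k$ and use (\ref{conv}), which yields
\begin{equation}\label{exact}
P(\tau=\pm k|n)=\frac1{2k}\Pr(R'_{n-k}<W_k),\qquad1\le k\le n .
\end{equation}
At $k=n$ this is the value $1/(2n)$ conjectured in \cite{MMS20}, which is just (\ref{culm}) with $M=\infty$. Our concern is with $k<n$, where the answer in general depends on the jumps.

\subsection{Generating function of the range}

The law of the range can itself be written in terms of the $W_k$. Consider a path counted by $Q_m(M)$, with $m\ge1$, and cut it at its maximum. This occurs at some step $k\ge1$ and some height $M'\le M$. The first part is culminating. The second part, reflected and shifted to the origin, stays in $[0,M']$. Therefore
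\begin{equation}\label{renewal}
Q_m(M)=\sum_{k=1}^m\frac1{2k}\int_0^MQ_{m-k}(M')\Pr(W_k\in dM').
\end{equation}
The cuts used in (\ref{conv}) and (\ref{renewal}) are discrete versions of those in Propositions 1--3 of \cite{Fourati}. What (\ref{culm}) adds is an identification of the measure in (\ref{renewal}).

Fix $0<s<1$, and set $U(M)=\sum_{m\ge0}s^mQ_m(M)$ and $A(M)=\sum_{k\ge1}s^k\Pr(W_k\le M)/(2k)$. Equation (\ref{renewal}) reads $U(M)=1+\int_0^MU\,dA$. Both functions are bounded, and $A$ is continuous and non-decreasing with $A(0)=0$. Iteration therefore gives $U=\sum_{l\ge0}A^l/l!=e^A$. We square this identity and use (\ref{conv}) together with $1-s=\exp(-\sum_ks^k/k)$. The result is
\begin{equation}\label{spitzer}
(1-s)\sum_{m\ge0}s^m\Pr(R_m\le M)=\exp\left[-\sum_{k\ge1}\frac{s^k}k\Pr(W_k>M)\right].
\end{equation}

\section{Derivation of the distribution of $\tau$ for L\'evy flights}\label{sec:levy}

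By self-similarity we may take $T=1$. Let $\cR_t$ be the range of $X$ on $[0,t]$, and let $\cW_t=\sup_{s\le t}|2X_s-X_t|$. Both are positive and finite for $t>0$. We set
\begin{equation}
\xi=\cR_1^{-\mu},\qquad\zeta=\cW_1^{-\mu},
\end{equation}
so that $\cR_t$ has the law of $(t/\xi)^{1/\mu}$ and $\cW_t$ has the law of $(t/\zeta)^{1/\mu}$. Whenever $\xi$ and $\zeta$ appear in the same probability, they are taken independent.

We use the following classical facts about walks of index $\mu$. The scale $a_n$ is regularly varying with exponent $1/\mu$, and $x_{\lfloor nt\rfloor}/a_n$ converges in law to $X$ in the Skorokhod topology \cite{Feller,Skorokhod}. Hence, if $k/n\to t$, then $R_k/a_n\to\cR_t$ and $W_k/a_n\to\cW_t$ in law. Likewise $(n_{\max},n_{\min})/n\to(t_{\max},t_{\min})$ in law. With $\bar F(r)=\Pr(|\eta|>r)$ and $V(r)=\langle\min(\eta^2/r^2,1)\rangle$, one also has \cite{Feller}
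\begin{equation}\label{doa}
n\bar F(a_nx)\to\kappa_\mu x^{-\mu}\quad(x>0),\qquad\sup_n nV(a_n)<\infty,\qquad\kappa_\mu=\frac{\Gamma(1+\mu)}{\Gamma(1+\mu/2)\Gamma(1-\mu/2)}.
\end{equation}
The constant $\kappa_\mu=(2/\pi)\Gamma(\mu)\sin(\pi\mu/2)$ is the rate of jumps of $X$ of modulus larger than $1$. It vanishes at $\mu=2$.

In Appendix \ref{app:tails} we prove three estimates:
\begin{gather}
\Pr(W_k>r)\le9kV(r),\qquad\quad\Pr\big(mV(R_m)>v\big)\le64/v^2,\label{est12}\\
\lim_{y\to0}\ \limsup_{n\to\infty}\ \max_{1\le k\le yn}\left|\frac nk\Pr(W_k>a_nx)-\kappa_\mu x^{-\mu}\right|=0\qquad(x>0).\label{est3}
\end{gather}
The last one also holds with $R_k$ in place of $W_k$. Taking $x=1$ and $k=\lfloor tn\rfloor$ in it, we obtain
\begin{equation}\label{small}
\lim_{t\to0}\frac{\Pr(\zeta\le t)}t=\lim_{t\to0}\frac{\Pr(\xi\le t)}t=\kappa_\mu .
\end{equation}
This follows first along values of $t$ that are not atoms, and then for all $t$ by monotonicity. In particular, both ratios are bounded on $(0,\infty)$.

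\subsection{Distribution of the centred range}

Let $g_t$ be the density of $X_t$. The propagator of $X$ killed on leaving $(0,1)$ is
\begin{equation}\label{prop}
G_t(a,b)=g_t(b-a)\Pr\big(0<a+X_s<1\text{ for all }s\le t\,\big|\,X_t=b-a\big)=\sum_{k\ge1}e^{-\lambda_kt}\varphi_k(a)\varphi_k(b),
\end{equation}
with orthonormal eigenfunctions $\varphi_k$ \cite{BG}. These have alternating parity, $\varphi_k(1-a)=(-1)^{k+1}\varphi_k(a)$ (see Appendix \ref{app:parity}).

Set $b=1-a$ and integrate over $a\in(0,1)$. The last expression in (\ref{prop}) gives $\sum_k(-1)^{k+1}e^{-\lambda_kt}$. In the middle expression, change variable to $x=1-2a$. The condition $0<a+X_s<1$ becomes $|2X_s-x|<1$, so the integral equals $\frac12\Pr(|2X_s-X_t|<1\text{ for all }s\le t)$. This probability lies between $\Pr(\zeta>t)$ and $\Pr(\zeta\ge t)$. Since the series is continuous in $t$, the variable $\zeta$ has no atoms, and
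\begin{equation}\label{zeta}
\Pr(\zeta>t)=2\sum_{k\ge1}(-1)^{k+1}e^{-\lambda_kt}.
\end{equation}
All partial sums of the right-hand side lie in $[0,2e^{-\lambda_1t}]$. By dominated convergence, this justifies each term-by-term integration of (\ref{zeta}) in this section.

\subsection{Distribution of the range}

We first compute two moments of $\xi$. The mean exit time of $X$ from $(0,1)$, starting at $a$, is $m(a)=[a(1-a)]^{\mu/2}/\Gamma(1+\mu)$ \cite{Getoor}. The starting points from which a given path remains in $(0,1)$ up to time $t$ form an interval of length $(1-\cR_t)_+$. Hence
\begin{equation}
\int_0^1\!\!\int_0^1G_t(a,b)\,da\,db=\Big\langle\big(1-(t/\xi)^{1/\mu}\big)_+\Big\rangle .
\end{equation}
Integrate this identity against $dt$ and against $t\,dt$. By the eigenfunction expansion, the left-hand side gives $\int_0^1m(a)\,da$ and $\int_0^1m(a)^2da$. The right-hand side gives $\langle\xi\rangle/(1+\mu)$ and $\langle\xi^2\rangle/(2+4\mu)$. Evaluating the two beta integrals, we find
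\begin{equation}\label{ximom}
\langle\xi\rangle=c_\mu^2,\qquad\langle\xi^2\rangle=\frac2{\Gamma(1+2\mu)} .
\end{equation}

Next, apply (\ref{spitzer}) to the walk $x_k=X_{k\delta}$, with $M=1$ and $s=e^{-q\delta}$, and let $\delta\to0$. Both sums become integrals over $t=k\delta$. Dominated convergence applies on the right, because $\Pr(W_k>1)\le\Pr(\zeta\le k\delta)\le{\rm const}\times k\delta$ by (\ref{small}). We get
\begin{equation}\label{H}
H(q)\equiv q\int_0^\infty e^{-qt}\Pr(\cR_t\le1)\,dt=1-\langle e^{-q\xi}\rangle=\exp\left[-\int_0^\infty\frac{dt}te^{-qt}\Pr(\zeta\le t)\right].
\end{equation}
Frullani's integral, $\int_0^\infty(e^{-q_0t}-e^{-qt})\,dt/t=\log(q/q_0)$, turns this into
\begin{equation}
\frac{H(q)}q=\frac{H(q_0)}{q_0}\exp\left[-\int_0^\infty\frac{dt}t(e^{-q_0t}-e^{-qt})\Pr(\zeta>t)\right].
\end{equation}
As $q_0\to0$ the prefactor tends to $\langle\xi\rangle=c_\mu^2$, so that
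\begin{equation}\label{H2}
H(q)=c_\mu^2\,q\,\exp\left[-\int_0^\infty\frac{dt}t(1-e^{-qt})\Pr(\zeta>t)\right].
\end{equation}
By (\ref{zeta}), the integral equals $2\sum_k(-1)^{k+1}\log(1+q/\lambda_k)$. Comparing with (\ref{h}), we conclude that
\begin{equation}\label{xi}
H(q)=1-\langle e^{-q\xi}\rangle=h_\mu^2(q).
\end{equation}
In particular, $h_\mu$ increases from $0$ to $1$ on $(0,\infty)$. For $\mu=2$, Eq.~(\ref{xi}) is the known law of the inverse range of BM \cite{Imhof}.

Expanding (\ref{H2}) to second order in $q$ gives $\langle\xi^2\rangle/2=\langle\xi\rangle\langle\zeta\rangle$. With (\ref{ximom}), this yields the sum rule
\begin{equation}\label{sumrule}
\langle\zeta\rangle=2\sum_{k\ge1}\frac{(-1)^{k+1}}{\lambda_k}=\frac1{c_\mu^2\,\Gamma(1+2\mu)} .
\end{equation}

\subsection{Computation of the PDF of $\tau$}

Define an even function $f_\mu$ by $f_\mu(0)=\kappa_\mu\langle\xi\rangle/2$, $f_\mu(1)=1/2$ and
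\begin{equation}\label{fprob}
f_\mu(y)=\frac1{2y}\Pr\left(\zeta<\frac y{1-y}\,\xi\right),\qquad0<y<1 .
\end{equation}
It is continuous on $(0,1]$ because $\zeta$ has no atoms. It is continuous at $0$ by (\ref{small}) and dominated convergence, since $\langle\xi\rangle<\infty$. By compactness, (\ref{LLT}) will follow if we show that $nP(\tau=k|n)\to f_\mu(y)$ along every sequence with $n\to\infty$, $1\le k\le n$ and $k/n\to y\in[0,1]$.

Suppose first that $y>0$. The pair $(R'_{n-k},W_k)/a_n$ converges in law to $(\cR'_{1-y},\cW_y)$, and the two limits are almost surely different. Equation (\ref{exact}) then gives
\begin{equation}\label{frange}
nP(\tau=k|n)\to\frac1{2y}\Pr(\cR'_{1-y}<\cW_y)=f_\mu(y).
\end{equation}

Suppose now that $y=0$. With $m=n-k$, we write (\ref{exact}) as
\begin{equation}
nP(\tau=k|n)=\frac12\big\langle\psi_n(R_m/a_n)\big\rangle,\qquad\psi_n(x)=\frac nk\Pr(W_k>a_nx).
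\end{equation}
By (\ref{est3}), $\psi_n(x)\to\kappa_\mu x^{-\mu}$. The convergence is locally uniform on $(0,\infty)$, because the $\psi_n$ are monotone and the limit is continuous. Hence $\psi_n(R_m/a_n)$ converges in law to $\kappa_\mu\xi$. Once $m\ge n/2$, the first bound in (\ref{est12}) gives $\psi_n(R_m/a_n)\le18\,mV(R_m)$. By the second bound, these variables are uniformly integrable. Their means therefore converge, and $nP(\tau=k|n)\to\kappa_\mu\langle\xi\rangle/2=f_\mu(0)$.

This proves (\ref{LLT}). Since $\tau/n\to t_{\min}-t_{\max}$ in law, it also shows that $f_\mu$ is the PDF of $t_{\min}-t_{\max}$.

It remains to evaluate (\ref{fprob}). Put $z=y/(1-y)$, condition on $\xi$, and use (\ref{zeta}) and (\ref{xi}):
\begin{equation}
2yf_\mu(y)=1-2\sum_{k\ge1}(-1)^{k+1}\langle e^{-\lambda_kz\xi}\rangle=1-2\sum_{k\ge1}(-1)^{k+1}\big[1-h_\mu^2(\lambda_kz)\big].
\end{equation}
This is Eq.~(\ref{main}).

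\subsection{Asymptotic analysis of $f_\mu(y)$}

We have just seen that $f_\mu(0)=\kappa_\mu c_\mu^2/2$, which is (\ref{f0}). This value has a simple meaning. The two extremes are close in time when a single jump exceeds the range $\cR_1$ of the rest of the path, and downward jumps of this size occur at rate $\kappa_\mu\cR_1^{-\mu}/2$.

For $y\to1$ we condition on $\zeta$ instead. By (\ref{small}) and dominated convergence,
\begin{equation}
1-2yf_\mu(y)=\Pr\left(\xi\le\frac{1-y}y\,\zeta\right)=\kappa_\mu\langle\zeta\rangle(1-y)+o(1-y).
\end{equation}
Thus $f_\mu(y)=\frac12+\frac12(1-\kappa_\mu\langle\zeta\rangle)(1-y)+o(1-y)$, and the sum rule (\ref{sumrule}) gives (\ref{f1}). This explains the linear behaviour, with a slope depending on $\mu$, that was observed numerically in \cite{MMS20}.

\subsection{Computation of the joint distribution of $t_{\max}$ and $t_{\min}$}

The product in (\ref{h}) converges locally uniformly in the complex plane away from its poles, because $\sum_j(\lambda_{2j-1}^{-1}-\lambda_{2j}^{-1})<\infty$. Its poles and zeros interlace on the negative axis, starting with a pole. Each partial product is therefore a positive constant plus simple poles with positive residues, and so is a Stieltjes function. Pointwise limits of Stieltjes functions are Stieltjes functions \cite{SSV}. The constant term of the limit vanishes, since $h_\mu\le1$. Hence
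\begin{equation}
\frac{h_\mu(q)}{\sqrt q}=\sum_{j\ge1}\frac{r_j}{q+\lambda_{2j-1}}=\int_0^\infty e^{-qt}\phi(t)\,dt,\qquad\phi(t)=\sum_{j\ge1}r_je^{-\lambda_{2j-1}t}.
\end{equation}
By (\ref{conv}), (\ref{H}) and (\ref{xi}), for all $q,M>0$,
\begin{equation}
\frac1n\sum_{m\ge0}e^{-qm/n}\sqrt n\,Q_m(a_nM)=\left[\frac1n\sum_{m\ge0}e^{-qm/n}\Pr(R_m\le a_nM)\right]^{1/2}\to\frac{h_\mu(qM^\mu)}{\sqrt q}.
\end{equation}
Now $Q_m(M)$ is monotone in both $m$ and $M$, and $\phi$ is continuous. The continuity theorem for Laplace transforms therefore gives
\begin{equation}
\sqrt n\,Q_{\lfloor nt\rfloor}(a_nM)\to M^{-\mu/2}\phi(t/M^\mu),
\end{equation}
locally uniformly in $t,M>0$. We also have the bound $Q_m(M)\le\binom{2m}m4^{-m}\le m^{-1/2}$ from (\ref{SA}).

We can thus pass to the limit in (\ref{jointn}). If $(i,k,j)/n\to(a,y,b)$ with $a,y,b>0$, then
\begin{equation}\label{jointlim}
n^2\Pr(n_{\max}=i,\ n_{\min}=i+k)\to\frac1{2y^2}\big\langle\zeta\,\phi(a\zeta/y)\,\phi(b\zeta/y)\big\rangle .
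\end{equation}
The lines $a=0$, $b=0$ and $y=0$ carry no mass in the limit, because $t_{\max}$, $t_{\min}$ and $\tau$ all have densities. So the right-hand side is the joint PDF at $t_{\max}=a$, $t_{\min}=1-b$. Finally, expand the two factors $\phi$, whose terms are positive, and use
\begin{equation}
\langle\zeta e^{-\beta\zeta}\rangle=\int_0^\infty(1-\beta t)e^{-\beta t}\Pr(\zeta>t)\,dt=2\sum_{k\ge1}\frac{(-1)^{k+1}\lambda_k}{(\lambda_k+\beta)^2}
\end{equation}
with $\beta=(\lambda_{2i-1}a+\lambda_{2j-1}b)/y$. This gives (\ref{joint}).

\subsection{Moments of $\tau$}

By (\ref{frange}) and scaling, $T^{-1}f_\mu(t/T)=\Pr(\cR'_{T-t}<\cW_t)/(2t)$. Multiply by $e^{-T-ut}$, with $u\ge0$, and integrate over $0<t<T<\infty$. At fixed $\cW_t=M$, the integral over $T-t$ gives $h_\mu^2(M^\mu)$. By (\ref{H}) and scaling, the remaining measure is
\[
\int_0^\infty\frac{dt}{2t}\,e^{-(1+u)t}\Pr(\cW_t\in dM)=d\log h_\mu\big((1+u)M^\mu\big).
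\]
We obtain a generating function for the moments,
\begin{equation}\label{stieltjes}
\int_0^1\frac{f_\mu(y)}{1+uy}\,dy=\int_0^\infty h_\mu^2\left(\frac q{1+u}\right)\frac{h_\mu'(q)}{h_\mu(q)}\,dq .
\end{equation}
For $\mu=2$ and $q=z^2$, the right-hand side is $\int_0^\infty\tanh^2\big(z/(2\sqrt{1+u})\big)\,dz/\sinh z$, in agreement with the integral relation of \cite{MMS20}.

\section{Derivation of the distribution of $\tau$ for L\'evy bridges}\label{sec:bridge}

Assume that the jumps have a bounded density $p$. Let $p_n$ be the density of $x_n$, and $w_k$ that of $W_k$. For the bridge, $(x_1,\dots,x_{n-1})$ has the density $p_n(0)^{-1}\prod_{i=1}^np(x_i-x_{i-1})$, with $x_0=x_n=0$. We take $n_{\max}$ and $n_{\min}$ in $\{0,\dots,n-1\}$.

A bridge with $n_{\max}=0$ and $n_{\min}=k$ consists of a reflected culminating path of $k$ steps, followed by a culminating path of $n-k$ steps with the same height $M$. By (\ref{culm}), their weights are $w_k(M)/(2k)$ and $w_{n-k}(M)/(2(n-k))$. The law of the bridge is invariant under cyclic shifts of the jumps. Each of the $n-k$ positions of $n_{\max}$ compatible with $\tau=k$ thus contributes equally, and
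\begin{equation}\label{bridgen}
P_{\rm B}(\tau=\pm k|n)=\frac1{4k\,p_n(0)}\int_0^\infty w_k(M)\,w_{n-k}(M)\,dM,\qquad1\le k<n .
\end{equation}

Let the walk have index $\mu$. Gnedenko's local limit theorem for bounded densities states that $a_np_n(a_nx)\to g_1(x)$ uniformly in $x$ \cite{IL}. In particular, $a_np_n(0)\to g_1(0)=\Gamma(1+1/\mu)/\pi$. By (\ref{zeta}), $\cW_t$ has the density
\begin{equation}
\omega_t(M)=\frac{2\mu t}{M^{1+\mu}}D\left(\frac t{M^\mu}\right),\qquad D(t)=\sum_{k\ge1}(-1)^{k+1}\lambda_ke^{-\lambda_kt}.
\end{equation}
Appendix \ref{app:dens} shows that the densities of $W_k/a_k$ are uniformly bounded and converge to $\omega_1$ in $L^1$. They therefore converge in $L^2$. If $k/n\to y\in(0,1)$, Eq.~(\ref{bridgen}) gives
\begin{equation}\label{fBint}
nP_{\rm B}(\tau=k|n)\to f_\mu^{\rm B}(y)=\frac{\int_0^\infty\omega_y\,\omega_{1-y}\,dM}{4y\,g_1(0)}=\frac{\pi\mu(1-y)}{\Gamma(1+1/\mu)}\int_0^\infty v^{1+1/\mu}D(yv)\,D\big((1-y)v\big)\,dv,
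\end{equation}
where $v=M^{-\mu}$. The limit is continuous in $y$, so the convergence is locally uniform.

To obtain the series, add $\epsilon>0$ to both arguments of $D$. The double sum then converges absolutely and can be integrated term by term, which gives the expression under the limit in (\ref{fB}). It remains to let $\epsilon\to0$. Since $\omega_1$ is bounded, so is $t^{1+1/\mu}D(t)$. Thus $v^{1+1/\mu}D(yv+\epsilon)$ is bounded uniformly in $\epsilon$, and it converges pointwise. The other factor converges in $L^1$, because $2D$ is the density of $\zeta$. The integral therefore tends to (\ref{fBint}), which proves (\ref{fB}).

Lastly, $f_\mu^{\rm B}$ is the PDF of $\tau$ for the bridge of $X$. On each interval $[0,1-\epsilon]$, the law of this bridge is absolutely continuous with respect to that of $X$. It follows that the bridge takes both signs, and that its extremal times are unique, distinct and interior. Sampling it at the times $j/n$ produces a random walk bridge with stable jumps, whose rescaled extremal times converge almost surely. Equation (\ref{fBint}) identifies their limiting law.

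\section{Universal anti-correlation of $n_{\max}$ and $n_{\min}$}\label{sec:cov}

We return to arbitrary symmetric, continuous jumps. Let $\rho_k=\Pr(R'_{n-k}<R_k)$, so that $\rho_k+\rho_{n-k}=1$ and $\rho_n=1$. Since $W_k\ge R_k$, Eq.~(\ref{exact}) gives
\begin{equation}\label{rho}
2k\,P(\tau=k|n)\ge\rho_k .
\end{equation}

We claim that $\rho_k\le k/n$ for $1\le k\le n/2$. Place the $n$ jumps on a circle. Call an arc of $k$ consecutive jumps \emph{dominant} if the range of its path strictly exceeds that of the complementary arc. Each of the $n$ arcs is dominant with probability $\rho_k$. The range cannot decrease when an arc is enlarged. Two dominant arcs must therefore overlap: otherwise each would lie in the complement of the other, and each would have the larger range.

We now use Katona's circle argument \cite{Katona}. Fix one dominant arc and label it $\{1,\dots,k\}$. Any other dominant arc ends at $j$ or starts at $j+1$, for some $1\le j<k$. For a given $j$ these two arcs are disjoint, because $2k\le n$, so at most one of them is dominant. Hence there are at most $k$ dominant arcs. Taking the mean gives $n\rho_k\le k$, as claimed.

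It follows that $\rho_k\ge k/n$ for $k\ge n/2$. Together with (\ref{rho}), this is the first bound in (\ref{bounds}). For the second, we pair $k$ with $n-k$:
\begin{equation}
\langle|\tau|^p\rangle\ge\sum_{k=1}^nk^{p-1}\rho_k=\frac1n\sum_{k=1}^nk^p+\sum_{n/2<k<n}\big[k^{p-1}-(n-k)^{p-1}\big]\left(\rho_k-\frac kn\right)\ge\frac1n\sum_{k=1}^nk^p .
\end{equation}
The law (\ref{SA}) is beta-binomial with parameters $(n,\frac12,\frac12)$, and its variance is $n(n+1)/8$. Taking $p=2$, we find
\begin{equation}
\operatorname{cov}(n_{\min},n_{\max})=\frac{n(n+1)}8-\frac{\langle\tau^2\rangle}2\le\frac{n(n+1)}8-\frac{(n+1)(2n+1)}{12}=-\frac{(n+1)(n+2)}{24}.
\end{equation}
In particular, the correlation coefficient is always below $-1/3$. In the scaling limit, $\operatorname{cov}(t_{\min},t_{\max})\le-T^2/24$ for every $\mu$. The Brownian value is $-(0.0754\ldots)\,T^2$ \cite{MMS20}.

To see that the bounds are sharp, take $\bar F(x)=x^{-\nu}$ for $x\ge1$, and let $\nu\to0$ at fixed $n$. With probability tending to one, the largest of the $n$ moduli $|\eta_i|$ exceeds the sum of all the others. By (\ref{sandwich}), the event $R'_{n-k}<W_k$ then occurs exactly when this jump is among the $k$ jumps that define $W_k$. Its probability tends to $k/n$. By (\ref{exact}), $|\tau|$ becomes uniform on $\{1,\dots,n\}$, and this law gives equality in (\ref{bounds}) and (\ref{cov}).

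\section{Conclusions}\label{sec:concl}

We have obtained the distribution of the time between the maximum and the minimum, for L\'evy flights and L\'evy bridges of every index $\mu$. The Brownian formulas of \cite{MMS19,MMS20} keep their structure when $k^2\pi^2$ is replaced by $\lambda_k$ and the hyperbolic tangent by the product $h_\mu$. The main qualitative change is at $\tau=0$, where the density is positive for all $\mu<2$. The eigenvalues have no known closed form for $\mu<2$, but the central value (\ref{f0}) and the slope in (\ref{f1}) do not require them. For free walks, the convergence to $f_\mu$ is uniform and holds for all symmetric, continuous jumps in the domain of attraction.

Several questions remain. Symmetry is essential in (\ref{culm}), so skewed or drifted flights need another idea. For lattice walks in the same domain of attraction, the invariance principle shows that $\tau/n$ converges in law to the density $f_\mu$, but we have not proved a local limit theorem. It would also be interesting to know whether the covariance is monotone in $\mu$, with BM as the most strongly anti-correlated case.

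\appendix

\section{Parity of the eigenfunctions}\label{app:parity}

For $0<\mu<2$, all eigenvalues of $(-\Delta)^{\mu/2}$ on an interval are simple (Corollary 2 of \cite{FGMP}; see \cite{K23} for a short proof). Each eigenfunction is therefore even or odd about $1/2$. That the parities alternate follows from the count of zeros in the recent preprint \cite{Zhang}. We include a short argument that uses only simplicity.

Let $\lambda_j^\pm(\mu)$ be the $j$th eigenvalue among even ($+$) or odd ($-$) functions. It is the $j$th min--max value of the form $\mathcal E_\mu[\varphi]=(2\pi)^{-1}\int|\theta|^\mu|\hat\varphi(\theta)|^2d\theta$, over functions of that parity in $H^{\mu/2}(\mathbb R)$ that vanish outside $(0,1)$. The test spaces can be taken inside the form core $C_c^\infty(0,1)$, on which $\mathcal E_\mu$ is continuous in $\mu$. Hence $\lambda_j^\pm$ is upper semicontinuous on $(0,2]$.

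Now let $\mu_m\to\mu$, and pass to a subsequence along which $\lambda_j^\pm(\mu_m)$ tends to its lower limit $\ell$. The first $j$ normalised eigenfunctions of the given parity are eventually bounded in $H^{\mu/4}(\mathbb R)$, and they vanish outside $(0,1)$. By Rellich's theorem, a further subsequence converges in $L^2$ to an orthonormal family of the same parity. By Fatou's lemma, $\mathcal E_\mu[\varphi]\le\ell\|\varphi\|^2$ on the span of this family. Thus $\lambda_j^\pm(\mu)\le\ell$, and $\lambda_j^\pm$ is continuous.

By simplicity, these continuous curves never meet. Their order is therefore the same as at $\mu=2$, namely $\lambda_1^+<\lambda_1^-<\lambda_2^+<\lambda_2^-<\cdots$.

\section{Proof of the estimates (\ref{est12}) and (\ref{est3})}\label{app:tails}

The first two estimates are of the type introduced by Pruitt \cite{Pruitt}.

\medskip\noindent{\bf First estimate.} We have $W_k\le3\max_{j\le k}|x_j|$. Replace by zero every jump of modulus larger than $r$. The new jumps are still centred, so Kolmogorov's inequality gives
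\[
\Pr(W_k>r)\le k\bar F(r)+\frac{9k}{r^2}\big\langle\eta^2\,\mathbf 1_{|\eta|\le r}\big\rangle\le9kV(r).
\]

\medskip\noindent{\bf Second estimate.} Clip each jump to $[-r,r]$, so that its variance is $r^2V(r)$. Let $\sigma$ be the exit time of the clipped walk from $(-r,r)$. Up to that time the walk has modulus at most $2r$, so Wald's identity gives $\langle\sigma\rangle\le4/V(r)$. If $R_l<r$, none of the first $l$ jumps is clipped and $\sigma\ge l+1$. Hence $\Pr(R_l<r)\le4/[(l+1)V(r)]$.

Applying this to two disjoint blocks of $l=\lfloor m/2\rfloor$ steps, we get $\Pr(R_m<r)\le64/[mV(r)]^2$. The function $V$ is continuous and non-increasing, with $V(0^+)=1$ and $V(\infty)=0$. For $0<v<m$, choose $r$ with $mV(r)=v$. Then $mV(R_m)>v$ implies $R_m<r$, which proves the bound. For $v\ge m$ the event is empty.

\medskip\noindent{\bf Third estimate.} Put $r=a_nx$ and let $1\le k\le yn$. By (\ref{sandwich}) and Bonferroni's inequality,
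\begin{equation}\label{lower}
\frac nk\Pr(W_k>r)\ge\frac nk\Pr(R_k>r)\ge n\bar F(r)-y\,[n\bar F(r)]^2 .
\end{equation}

For the upper bound, fix $\epsilon,\delta\in(0,1)$ and call a jump large if $|\eta|>\epsilon r$. Let $\tilde x_j$ be the walk with its large jumps replaced by zero, and $\tilde W_k$ its centred range. As a function of the jumps, $W_k$ is a norm, and it equals $|\eta_i|$ when $\eta_i$ is the only non-zero jump. So $W_k>r$ requires two large jumps, or one jump of modulus above $(1-\delta)r$, or $\tilde W_k>\delta r$. By Doob's maximal inequality,
\[
\Pr(\tilde W_k>\delta r)\le\frac{81\langle\tilde x_k^4\rangle}{(\delta r)^4}\le\frac{81}{\delta^4}\Big(\epsilon^2kV(r)+3[kV(r)]^2\Big).
\]
Therefore
\begin{equation}\label{upper}
\frac nk\Pr(W_k>r)\le n\bar F\big((1-\delta)r\big)+y\,[n\bar F(\epsilon r)]^2+\frac{81}{\delta^4}\Big(\epsilon^2nV(r)+3y\,[nV(r)]^2\Big).
\end{equation}
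By (\ref{doa}), $nV(r)\le\max(1,x^{-2})\,nV(a_n)$ is bounded. Let $n\to\infty$, $y\to0$, $\epsilon\to0$ and $\delta\to0$, in this order. The right-hand sides of (\ref{lower}) and (\ref{upper}) both tend to $\kappa_\mu x^{-\mu}$. This proves (\ref{est3}) for both $W_k$ and $R_k$.

\section{Convergence of the density of $W_k$}\label{app:dens}

Assume that the walk has index $\mu$ and a bounded jump density. Fix $0<\epsilon<1$, put $m=\lceil\epsilon k\rceil$, and define $W_k^\epsilon=\max_{m\le j\le k}|2x_j-x_k|$. We have $W_k^\epsilon=W_k$ unless the index $J$ of Section \ref{sec:rw}, taken modulo $k$, lies in $\{1,\dots,m-1\}$. This exceptional event has probability at most $\epsilon$ and is independent of $W_k$.

For $j\ge m$, the quantity $2x_j-x_k-x_m$ depends only on $\eta_{m+1},\dots,\eta_k$. Let $A$ be its maximum and $-B$ its minimum over $m\le j\le k$. Then $W_k^\epsilon=\max(A+x_m,\,B-x_m)$, with $(A,B)$ independent of $x_m$. So $W_k^\epsilon$ has the density
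\begin{equation}\label{weps}
w_k^\epsilon(M)=\Big\langle\big[p_m(M-A)+p_m(B-M)\big]\,\mathbf 1_{2M>A+B}\Big\rangle .
\end{equation}
By the independence noted above, $(1-\epsilon)w_k\le w_k^\epsilon\le2\sup p_m$ almost everywhere. Taking $\epsilon=1/2$ and using Gnedenko's theorem, we see that $a_kw_k(a_kx)$ is bounded uniformly in $k$ and $x$.

Now fix any $\epsilon$ and let $k\to\infty$. The pair $(A,B)/a_k$ converges in law, and $a_kp_m(a_kx)\to g_\epsilon(x)$ uniformly. By (\ref{weps}), $a_kw_k^\epsilon(a_kx)$ converges for all but countably many $x$. The limit has the same form as (\ref{weps}), so it is a probability density. By Scheff\'e's lemma, the convergence holds in $L^1$.

Since $\|w_k-w_k^\epsilon\|_1\le2\epsilon$ and $\epsilon$ is arbitrary, $a_kw_k(a_kx)$ is a Cauchy sequence in $L^1$. Its limit is $\omega_1$, because $W_k/a_k\to\cW_1$ in law.

\begin{thebibliography}{99}
\bibitem{SA} E. Sparre Andersen, Math. Scand. {\bf 1}, 263 (1953); {\bf 2}, 195 (1954).
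\bibitem{MMS19} F. Mori, S. N. Majumdar and G. Schehr, Phys. Rev. Lett. {\bf 123}, 200201 (2019).
\bibitem{MMS20} F. Mori, S. N. Majumdar and G. Schehr, Phys. Rev. E {\bf 101}, 052111 (2020), arXiv:2002.12352.
\bibitem{SLD} G. Schehr and P. Le Doussal, J. Stat. Mech. P01009 (2010).
\bibitem{MRKY} S. N. Majumdar, J. Randon-Furling, M. J. Kearney and M. Yor, J. Phys. A {\bf 41}, 365005 (2008).
\bibitem{Fourati} S. Fourati, \emph{Krein's theory on strings applied to fluctuations of L\'evy processes}, arXiv:math/0508612.
\bibitem{VA} C. Vardar Acar and E. Akdogan, \emph{Joint laws of maximum drawdown and maximum drawup for spectrally negative L\'evy processes}, arXiv:2609.03634.
\bibitem{ZRK} A. Zoia, A. Rosso and M. Kardar, Phys. Rev. E {\bf 76}, 021116 (2007).
\bibitem{K12} M. Kwa\'snicki, J. Funct. Anal. {\bf 262}, 2379 (2012).
\bibitem{FGMP} M. M. Fall, M. Ghimenti, A. M. Micheletti and A. Pistoia, Calc. Var. Partial Differ. Equ. {\bf 62}, 233 (2023).
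\bibitem{K23} M. Kwa\'snicki, \emph{Simplicity of eigenvalues of the fractional Laplace operator in an interval}, arXiv:2311.00713.
\bibitem{Zhang} C. Zhang, \emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}, arXiv:2608.23457.
\bibitem{Bertoin} J. Bertoin, \emph{L\'evy Processes} (Cambridge University Press, 1996), Chaps. VI and VIII.
\bibitem{BMP} M. Bousquet-M\'elou and Y. Ponty, Discrete Math. Theor. Comput. Sci. {\bf 10}(2), 125 (2008).
\bibitem{Spitzer} F. Spitzer, Trans. Amer. Math. Soc. {\bf 82}, 323 (1956).
\bibitem{MPSV} S. J. Miller, C. Peterson, C. Sprunger and R. Van Peski, \emph{The bidirectional ballot polytope}, arXiv:1708.02399.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, 1971), Chap. XVII.
\bibitem{Skorokhod} A. V. Skorokhod, Theory Probab. Appl. {\bf 2}, 138 (1957).
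\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Pacific J. Math. {\bf 9}, 399 (1959).
\bibitem{Getoor} R. K. Getoor, Trans. Amer. Math. Soc. {\bf 101}, 75 (1961).
\bibitem{Imhof} J.-P. Imhof, Ann. Probab. {\bf 13}, 1011 (1985).
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed. (De Gruyter, 2012), Chap. 2.
\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary Sequences of Random Variables} (Wolters-Noordhoff, 1971), Chap. 4.
\bibitem{Katona} G. O. H. Katona, J. Combin. Theory Ser. B {\bf 13}, 183 (1972).
\bibitem{Pruitt} W. E. Pruitt, Ann. Probab. {\bf 9}, 948 (1981).
\end{thebibliography}

\end{document}
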